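\documentclass[oneside, 11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rd}{rd}

\begin{document}
\title{A Short Proof of Garmi's Theorem\\ on Trinomials with Small Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Garmi's theorem that $x^n+ax^k+b$, with $\gcd(n,k)=1$, $|ab|$ small and $n$ large, has the largest Galois group compatible with its factorization.
One congruence for the discriminant of the trinomial replaces the local theory of the original proof, and one calculation with squares of polynomials replaces its separate obstructions to subfields.
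All the explicit ranges of $n$ are retained.
The argument covers every pair with $1\le |ab|\le 5$, including the pairs $(\pm4,-1)$ and $(\pm5,-1)$ that had been left open.
\end{abstract}

\section{Introduction}
Throughout, $f=x^n+ax^k+b$, where $a$ and $b$ are non-zero integers and $0<k<n$ are coprime.
We put $r=n-k$, so that $n,k,r$ are pairwise coprime, and we write $\zeta_m$ for a primitive $m$-th root of unity.
Our aim is to prove the following.

\begin{theorem}\label{thm:main}
Assume that $|ab|\le5$ and that one of these conditions holds:
\begin{enumerate}
  \item $n>8$ and $f$ is irreducible;
  \item $|ab|=1$;
  \item $|ab|=2$ and $n>8$;
  \item $|ab|=3$ and $n>2^{18}$;
  \item $|ab|=4$ and $n$ is sufficiently large;
  \item $|ab|=5$ and $n>2^{50}$.
\end{enumerate}
Then
\[
  \Gal(f)\cong
  \begin{cases}
    S_{n-2}\times S_2 & \text{if } f(\zeta_3)f(\zeta_6)=0,\\
    S_{n-1} & \text{if } f(1)f(-1)=0,\\
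    S_n & \text{otherwise.}
  \end{cases}
\]
The first case occurs only when $|ab|=1$, and the second only when $|ab|=2$.
\end{theorem}

Apart from the additional pairs $(a,b)=(\pm4,-1),(\pm5,-1)$, this is the main theorem of Garmi \cite{Gar26}.
It says that these trinomials have no special symmetry beyond what an evident cyclotomic factor forces.

Write $v_p$ for the $p$-adic valuation, and $\rd(K)=|\disc K|^{1/[K:\Q]}$ for the root discriminant of a number field $K$.
The proof becomes short because of the next result, which concerns the discriminant of the polynomial rather than that of a field.

\begin{theorem}\label{thm:disc}
If $3\le|ab|\le5$, $n>8$ and $p$ is the prime dividing $ab$, then
\[
  v_p(\disc f)\le (n+1)\,v_p(ab).
\]
\end{theorem}

Dividing $x^n-2x^k+1$ by $x-1$, we recover from Theorem~\ref{thm:main} a corollary of \cite{Gar26}.

\begin{corollary}
If $n>8$ and $0<k<n$ is coprime to $n$, then $\sum_{i=k}^{n-1}x^i-\sum_{i=0}^{k-1}x^i$ has Galois group $S_{n-1}$.
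\end{corollary}

For $k=n-1$ these are the generalized Fibonacci polynomials.
Martin \cite{Mar04} found their Galois group in even degree and conjectured that it is always symmetric.
The prototype for such results is $x^n-x-1$, whose irreducibility is due to Selmer \cite{Sel56} and whose Galois group was determined by Nart and Vila \cite{NV79} and by Osada \cite{Osa87}.
Inertia groups were later used to study more general trinomials, for instance by Movahhedi and Salinier \cite{MS96}.
Discriminants of fields defined by trinomials were studied by Llorente, Nart and Vila \cite{LNV84}.

\subsection{Proof Overview}
Osada's method shows that inertia at a prime not dividing $ab$ is trivial or generated by a transposition.
This settles $|ab|=1$.
Otherwise $|ab|$ is a power of a prime $p$.
As Garmi observed, it then suffices to show that the field $L$ generated by a non-cyclotomic root of $f$ has no subfield $K\ne\Q$ unramified outside $p$.
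Like him, we bound $\rd(K)$ and consult the tables of small fields, which leave only quadratic $K$ to be excluded.
Our proof differs in the two steps that make up most of \cite{Gar26}.

The first is the bound on the discriminant.
In \cite{Gar26} the different is estimated root by root, through a theory of ``magnetic'' roots of trinomials over local fields.
We use the classical formula for $\disc f$ instead.
It has two terms, and the only danger is that they cancel to high $p$-adic order.
In Section~\ref{sec:local} we show that, for $|ab|\ge3$, this would make a unit a $p$-th power when it visibly is not one.

The second is the exclusion of quadratic subfields.
In \cite{Gar26} this is done family by family, using Newton polygons, auxiliary primes and a norm argument in the style of Ljunggren.
We note that a quadratic subfield ramified at $p$ makes the defining polynomial of $L$ a square modulo $p$.
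This rules out odd $p$ at once.
For $p=2$ the polynomial has the form $A^2-DB^2$, and in Section~\ref{sec:proof} we rule this out by congruences and signs.

\subsection{Acknowledgements and tools}
The strategy of Section~\ref{sec:global} is due to Osada and Garmi, but no result of \cite{Gar26} is used.
We do not reprove Garmi's general criterion for arbitrary $a$ and $b$, which is not needed here.
Besides textbook number theory and the discriminant formula, we quote data on fields of small discriminant (in Section~\ref{sec:global}) and irreducibility theorems for trinomials (in Section~\ref{sec:proof}).
The original proof relies on both of these as well.
No computer calculation was made for this paper.

\section{Local Analysis}\label{sec:local}
Later sections need only Lemma~\ref{lem:inertia} and Corollary~\ref{cor:field}.

\subsection{Primes not dividing $ab$}
The following argument is the one of Osada \cite{Osa87}.

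\begin{lemma}\label{lem:inertia}
Assume that $f$ is separable, and let $\ell\nmid ab$ be a prime.
Every inertia group above $\ell$ is trivial or is generated by a transposition of the roots of $f$.
\end{lemma}
\begin{proof}
Let $\xi\in\overline{\F}_\ell$ be a multiple root of $f$.
It is non-zero, and it is a root of
\[
  nf-xf'=rax^k+nb \qquad\text{and}\qquad xf'-kf=rx^n-kb .
\]
If $\ell$ divided one of $n,k,r$, it would therefore divide two of them.
So $\ell\nmid nkr$, and the two equations determine $\xi^k$ and $\xi^n$, and hence $\xi$.
Moreover $\xi$ is only a double root, because $rax^k+nb$ is separable modulo $\ell$.
Thus at most two roots of $f$ share their reduction with another root, and inertia fixes all the others.
\end{proof}

\subsection{The discriminant}
In this subsection $2\le|ab|\le5$ and $n>8$.
Write $|ab|=p^e$, so that $e\le2$, and put $v=v_p$.
The formula for the discriminant of a trinomial \cite[Theorem 2]{Swa62} gives
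\[
  \disc f=\pm\, b^{k-1}(P\pm Q),\qquad P=n^nb^r,\quad Q=k^kr^ra^n .
\]
If $p\nmid n$ then $v(P)=r\,v(b)$, and if $p\mid n$ then $v(Q)=n\,v(a)$.
In both cases
\begin{equation}\label{eq:min}
  v(b^{k-1})+\min\{v(P),v(Q)\}\le ne .
\end{equation}
Hence $v(\disc f)\le ne$ unless $v(P)=v(Q)$.

\begin{lemma}\label{lem:tie}
If $v(P)=v(Q)$, then $p\nmid k$ and either
\[
  \text{\textup{(i)}}\ \ |b|=1 \text{ and } v(n)=e,
  \qquad\text{or}\qquad
  \text{\textup{(ii)}}\ \ |a|=1 \text{ and } v(r)=e .
\]
\end{lemma}
\begin{proof}
The hypothesis reads $n\,v(n)+r\,v(b)=k\,v(k)+r\,v(r)+n\,v(a)$.
If $p\mid n$, then $p\nmid kr$, so $n$ divides $v(b)\le 2$.
Thus $v(b)=0$ and $v(n)=v(a)=e$.

If $p\nmid n$, then $n\,v(a)\le r\,v(b)$.
Since $r<n$ and $v(a)+v(b)\le2$, this forces $v(a)=0$, and so $re=k\,v(k)+r\,v(r)$.
If $p$ divided $k$ we would get $k\mid e$, whence $k=e=2$, $r=1$ and $n=3$.
Therefore $p\nmid k$ and $v(r)=e$.
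\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
By \eqref{eq:min} we may assume that $v(P)=v(Q)$, and it suffices to show that $P/Q\not\equiv\pm1\pmod{p^{e+1}}$.
In cases (i) and (ii) of Lemma~\ref{lem:tie} we have, respectively,
\[
  \frac QP=\pm\Bigl(\frac{rp^e}{n}\Bigr)^{n}\Bigl(1-\frac nr\Bigr)^{k},
  \qquad
  \frac PQ=\pm\Bigl(\frac{np^e}{r}\Bigr)^{r}\Bigl(1+\frac rk\Bigr)^{k}.
\]
Each expression has the form $\pm u^p(1+z)^k$ with $u\in\Z_p^\times$ and $v(z)=e$.
For $p^e=3,4,5$, the group $\Gamma=(\Z/p^{e+1}\Z)^\times/\{\pm1\}$ has order $3,2,10$ respectively.
The class of $(1+z)^k$ in $\Gamma$ has order $p$, because $p\nmid k$.
As $p^2\nmid|\Gamma|$, this class is not a $p$-th power.
Hence $u^p(1+z)^k$ is non-trivial in $\Gamma$.
\end{proof}

We now name the situation in which we shall work.
\begin{quote}
(H)\quad $2\le|ab|=p^e\le5$ and $n>8$.
The polynomial $g$ is irreducible, where either $g=f$, or $|ab|=2$ and $g=f/(x\pm1)$.
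We put $L=\Q[x]/(g)$.
\end{quote}
Set $c_2=20/9$ and $c_3=c_5=10/9$.

\begin{corollary}\label{cor:field}
Under \textup{(H)} we have $v(\disc L)\le c_p\,[L:\Q]$.
\end{corollary}
\begin{proof}
Since $\disc L$ divides $\disc f$, this follows from Theorem~\ref{thm:disc} if $|ab|\ge3$, and from \eqref{eq:min} if $|ab|=2$ and $v(P)\neq v(Q)$.

Let $|ab|=2$ and $v(P)=v(Q)$.
By Lemma~\ref{lem:tie}, $k$ is odd, and $f$ reduces modulo $2$ to $x^n+1$ with $v(n)=1$, or to $x^k(x^r+1)$ with $v(r)=1$.
The non-zero roots of the reduction are therefore double.
In the second case, the $k$ roots of $f$ that reduce to $0$ have valuation $1/k$.
So each prime of $L$ above $2$ has ramification index $m\in\{1,2,k\}$.
The different at such a prime has valuation at most $1-1/m+v(m)\le 3/2$ \cite[Ch.~III, \S6]{Ser79}.
Thus $v(\disc L)\le\frac32[L:\Q]$.
\end{proof}

\section{Global Implications}\label{sec:global}
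\begin{lemma}\label{lem:strategy}
\leavevmode
\begin{enumerate}
  \item If $|ab|=1$ and $f$ is separable, then $\Gal(f)$ is the product of the symmetric groups on the roots of the irreducible factors of $f$.
  \item Under \textup{(H)}, if $L$ has no subfield other than $\Q$ that is unramified outside $p$, then $\Gal(f)\cong S_{\deg g}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M$ be the splitting field of $f$, let $G=\Gal(M/\Q)$, and let $N\trianglelefteq G$ be generated by the inertia groups above the primes not dividing $ab$.
The field $M^N$ is unramified outside $ab$.
By Lemma~\ref{lem:inertia}, $N$ is generated by transpositions, so it is the product of the symmetric groups on its orbits.

If $|ab|=1$, then $N=G$ by Minkowski's theorem, which proves the first claim.
For the second, identify $L$ with $M^H$, where $H$ is the stabilizer of a root of $g$.
Then $M^{HN}=L\cap M^N=\Q$, so $HN=G$.
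Hence $N$ is transitive on the roots of $g$.
\end{proof}

We quote two facts about fields of small discriminant.
\begin{itemize}
  \item[(D1)] A number field of degree at least $9$ has root discriminant greater than $6$, by the unconditional Odlyzko bounds \cite{Odl90, Dia80}.
  A field of degree $7$ or $8$ has root discriminant greater than $5$ \cite[\S4]{JR14}.
  \item[(D2)] The second and fourth columns of Table~\ref{table}, which are read from the complete lists of fields of small discriminant \cite{JR14, LMFDB}.
\end{itemize}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Degree $d$ & Least $|\disc|$ & Values to look up & Fields with these values\\
\hline
$3$ & $23$ & $25,\ 27,\ 32,\ 64,\ 125$ & none\\
$4$ & $117$ & $125,\ 128,\ 256,\ 625$ & $\Q(\zeta_5),\ \Q(\zeta_8)$\\
$5$ & $1609$ & $2048,\ 3125$ & none\\
$6$ & $9747$ & $15625$ & none\\
\hline
\end{tabular}
\caption{The third column lists the powers $p^j$, with $p\in\{2,3,5\}$ and $j\le c_pd$, that are at least the entry in the second column.}
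\label{table}
\end{table}

\begin{corollary}\label{cor:quadratic}
Under \textup{(H)}, either $\Gal(f)\cong S_{\deg g}$, or $L$ contains a quadratic field ramified only at $p$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:strategy} we may assume that $L$ has a subfield $K$ of degree $d>1$ with $|\disc K|=p^j$.
Since $(\disc K)^{[L:K]}$ divides $\disc L$, Corollary~\ref{cor:field} gives $j\le c_pd$.
In particular $\rd(K)\le 5^{10/9}<6$, so $d\le8$ by (D1).
For odd $p$ the integer $j$ is then at most $d$, while for $p=2$ we have $2^{20/9}<5$.
So $\rd(K)\le5$, and $d\le6$ by (D1).
By (D2), $K$ is quadratic or is one of $\Q(\zeta_5)$ and $\Q(\zeta_8)$.
In each case it contains a quadratic field.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
We first exclude the second alternative of Corollary~\ref{cor:quadratic}.

\begin{proposition}\label{prop:noquadratic}
Under \textup{(H)}, the field $L$ contains no quadratic field ramified only at $p$.
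\end{proposition}

\begin{remark}
Some lower bound on $n$ is needed, as is shown by
\[
  x^4+2x^3+2=(x^2+x-1)^2+(x+1)^2,\qquad x^4+4x-1=(x^2+1)^2-2(x-1)^2 .
\]
\end{remark}

\begin{lemma}\label{lem:square}
Assume \textup{(H)} and that $g$ is a square modulo $p$.
Then $p=2$ and either
\begin{enumerate}
  \item $g=f$, the numbers $n$ and $a$ are even, and $k$ is odd; or
  \item $g=x^{n-1}+2(x^{n-2}+\dots+x+1)$, possibly after replacing $x$ by $-x$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $p$ is odd, then $g=f$ reduces to $x^n+b$ or to $x^k(x^r+a)$, with $p\nmid b$ or $p\nmid a$ respectively.
The multiplicity of a non-zero root of the reduction is a power of $p$, hence odd.
So $p=2$.

A square in $\F_2[x]$ has only even exponents.
If $g=f$, it follows that $n$ is even, so $k$ is odd, and then $a$ is even.

If $g\ne f$, then $f$ reduces to $x^n+1$ or to $x^k(x^r+1)$.
The non-zero roots of the reduction all have the same multiplicity $q$, a power of $2$.
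The multiplicity of $1$ in $g$ is $q-1$ and must be even, so $q=1$.
Being a square, $g$ then has no non-zero root modulo $2$.
Thus $f\equiv x^{n-1}(x+1)$, so that $k=n-1$, $|a|=1$ and $|b|=2$.
After a change of sign of $x$ we have $f(1)=0$, that is, $f=x^n+x^{n-1}-2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noquadratic}]
Suppose that $K\subseteq L$ is such a field.
Then $g=h\bar h$, where $h\in\mathcal O_K[x]$ is monic of degree $t=\frac12\deg g\ge4$ and the bar denotes conjugation.
Conjugation is trivial on the residue field $\F_p$ of the ramified prime, so $g$ is a square modulo $p$ and Lemma~\ref{lem:square} applies.
In particular $p=2$, so $\mathcal O_K=\Z[\sqrt D]$ with $D\in\{-1,2,-2\}$.
Writing $h=A+B\sqrt D$, we get
\[
  g=A^2-DB^2,\qquad A,B\in\Z[x],\quad \deg B<t .
\]
If $D<0$, then $g$ is non-negative on the real line.
Below, $\equiv$ denotes congruence modulo $2$.
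We use repeatedly that $U^2\equiv V^2$ implies $U\equiv V$, which in turn implies that $4$ divides $U^2-V^2$.

\medskip\noindent\emph{The case of even $b$.}
By Lemma~\ref{lem:square}, $g=x^{2t}+2R$, where either $R\equiv x^k+1$ with $k$ odd and $n=2t$, or $R\equiv x^{2t-1}+\dots+x+1$.
If $D=\pm2$, then $A\equiv x^t$, and reducing $g=A^2-DB^2$ modulo $4$ gives $R\equiv B^2$.
This is impossible, since $R$ has a term of odd degree modulo $2$.

So $D=-1$.
Then $A\equiv x^t+B$, and reduction modulo $4$ gives
\[
  R\equiv B^2+x^tB .
\]
The right side has no linear term modulo $2$, so we must be in the case $R\equiv x^k+1$.
The polynomial $u=y^tB(1/y)$, viewed in $y\F_2[y]$, then satisfies $u^2+u=y^r+y^n$.
The unique solution of this equation in $y\F_2[[y]]$ is $\sum_{i\ge0}(y^{2^ir}+y^{2^in})$, which is a polynomial only if $n/r$ is a power of $2$.
As $r$ is coprime to $n$, we get $r=1$.
Now $f=x^{n-1}(x+a)+b$ with $|a|=|b|=2$ and $n$ even, so
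\[
  f(-3a/4)=b-\tfrac12(3/2)^{n-1}<0 .
\]
This contradicts $D<0$.

\medskip\noindent\emph{The case of odd $b$.}
Here $g=f$, $n=2t$, $k$ is odd, $|b|=1$ and $|a|\in\{2,4\}$.
We have $f(-a/|a|)=1-|a|+b\le0$, and this value is non-zero because $f$ is irreducible.
Hence $D=2$, and $A=x^t+1+2C$ for some $C\in\Z[x]$.
With $\beta=(1-b)/2\in\{0,1\}$, the identity $f=A^2-2B^2$ becomes
\begin{equation}\label{eq:B}
  B^2=x^t+\beta-\tfrac a2x^k+2\bigl(C^2+(x^t+1)C\bigr).
\end{equation}
Modulo $2$ the left side has only even exponents.
Since $k$ is odd and $k\ne t$, it follows that $|a|=4$ and that $t=2s$ is even.
Thus $B\equiv x^s+\beta$, and reducing \eqref{eq:B} modulo $4$ gives
\[
  C^2+(x^t+1)C\equiv x^k+\beta x^s .
\]
Applying $x\frac{d}{dx}$, we see that $x^t+1$ divides $x^k+\beta sx^s$ in $\F_2[x]$.
This requires $k$ and $s$ to be congruent modulo $t=2s$.
Then $s$ divides both $k$ and $n$, so $s=1$ and $n=4$, a contradiction.
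\end{proof}

It remains to factor $f$.
We quote the following results, stated for coprime $n$ and $k$; see also the survey \cite{KR20}.
The \emph{non-cyclotomic part} of $f$ is what is left after its cyclotomic factors are removed.
\begin{itemize}
  \item[(I1)] If $|ab|=1$, then $f$ is irreducible or is the product of $x^2\pm x+1$ and an irreducible polynomial (Ljunggren \cite{Lju60}).
  \item[(I2)] If $|a|=2$, $|b|=1$ and $n>7$, then the non-cyclotomic part of $f$ is irreducible (Filaseta, Murphy and Vincent \cite{FMV19}).
  \item[(I3)] If $|b|=1$, then $f$ is irreducible when $|a|=3$ and $n>2^{18}$, and when $|a|=5$ and $n>2^{50}$ (Mikusi\'nski and Schinzel \cite{MS64}).
  \item[(I4)] For fixed $a$ and $b$, the non-cyclotomic part of $f$ is irreducible for all sufficiently large $n$ (Schinzel \cite{Sch65}).
\end{itemize}

\begin{lemma}\label{lem:factor}
If $|ab|\ge2$ and one of the conditions of Theorem~\ref{thm:main} holds, then \textup{(H)} holds for a suitable $g$.
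\end{lemma}
\begin{proof}
Under the first condition take $g=f$.
If $|a|=|b|=2$, then $f$ is irreducible by Eisenstein's criterion.
So assume that $|a|=1$ or $|b|=1$.

If $|ab|\ge3$, the triangle inequality shows that $f$ has no root on the unit circle.
If $|ab|=2$ and $\alpha$ is such a root, then the two terms of $\alpha^n+a\alpha^k+b$ of absolute value $1$ are equal.
This prescribes $\alpha^n$ and $\alpha^k$, both in $\{\pm1\}$, so $\alpha$ is unique and equals $\pm1$.
It is a simple root, since $|f'(\alpha)|$ is $|n-2k|$ or $n+k$.
Let $g$ be $f$ with this linear factor, if there is one, removed.
Then $g$ is the non-cyclotomic part of $f$.

If $|ab|=4$, then $g$ is irreducible by (I4).
If $|b|=1$ and $|a|$ is prime, it is irreducible by (I2) and (I3).
Finally let $|a|=1$ and $|b|=p$.
Then $f$ has no root in the open unit disk, so all roots of $g$ have absolute value greater than $1$.
Every non-constant monic factor of $g$ in $\Z[x]$ therefore has a constant term of absolute value at least $2$.
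As $|g(0)|=p$ is prime, $g$ is irreducible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $|ab|=1$.
Then $f(1)$ and $f(-1)$ are odd, hence non-zero.
By (I1), $f$ is separable, since $(x^2\pm x+1)^2$ is not a trinomial.
The claim now follows from (I1) and the first part of Lemma~\ref{lem:strategy}.

Let $|ab|\ge2$.
By Lemma~\ref{lem:factor}, (H) holds, so Corollary~\ref{cor:quadratic} and Proposition~\ref{prop:noquadratic} give $\Gal(f)\cong S_{\deg g}$.
Since $g$ is irreducible of degree at least $8$, we have $f(\zeta_3)f(\zeta_6)\ne0$.
Finally, $\deg g=n-1$ if $f(1)f(-1)=0$, which requires $|ab|=2$, and $\deg g=n$ otherwise.
\end{proof}

\end{document}
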